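\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{Obstructions to d\'evissage of local actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deformation of a local $G$-action determines deformations of the actions of a normal subgroup $N$ and of the quotient $G/N$. Byszewski found a complete obstruction space for the resulting morphism of functors. We give a short proof of his theorem by exhibiting the obstruction as the class of a torsor. When the torsor has a fixed point, the required action of $G$ is obtained as a stabilizer.
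\end{abstract}

\maketitle

Consider a faithful action of a finite group $G$ on $k\ps{t}$, where $k$ is a perfect field of positive characteristic, and let $D_G$ be its deformation functor. If $N$ is normal in $G$, a deformation can be restricted to $N$, and it induces a deformation of the action of $G/N$ on $k\ps{t}^N$. These operations, which go back to Bertin and M\'ezard \cite{BM2}, define a morphism
\[
\Phi=(\res,\ind)\colon D_G\to D_N^{G/N}\times D_{G/N}.
\]
Write $\Theta$ and $\Theta^\sharp$ for the modules of derivations of $k\ps{t}$ and $k\ps{t}^N$. The main theorem of Byszewski \cite[Theorem 4.9]{B} says that if $D_N$ and $D_{G/N}$ are pro-representable, then $\Phi$ has the complete obstruction space $\HO^1(G/N,\Theta^\sharp/\Theta^N)$. We reprove it under the same hypotheses (Theorem \ref{main}), and we obtain the same obstruction maps (Remark \ref{comparison}).

The proof in \cite{B}, the only earlier one known to us, begins with the usual obstruction in $\HO^2(G,\Theta)$. It moves this class through the Hochschild--Serre spectral sequence, chooses a preimage in degree one, and adds two correction terms. To show that the result is well defined and complete, it uses differents, an effective form of Hilbert's Theorem 90 and a computation of the tangent map of $\Phi$.

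None of this is needed below. Suppose that we are given a $G$-action on a ring $R$, together with lifts $R'$ of the $N$-action on $R$ and $S'$ of the $G/N$-action on $R^N$. We look at all identifications of $S'$ with $(R')^N$ that lift the identity of $R^N$. Up to infinitesimal automorphisms of the $N$-action on $R'$, they form a torsor on which $G/N$ operates, and the class of this torsor is the obstruction. If it vanishes, the stabilizer of a suitable identification is a copy of $G$ acting on $R'$. Pro-representability serves only to lift isomorphisms.

The tools are classical. Lemma \ref{lifting} is Schlessinger's criterion on automorphisms \cite[Proposition 3.10]{Sch} transposed to local actions. Lemmas \ref{infinitesimal} and \ref{invariants} are known, see \cite[Lemmas 1.3 and 3.1]{B} and \cite{BM2}. We prove all three. Torsors with operators and extensions of automorphism groups are used to lift group actions by Schr\"oer and Takayama \cite{ST}, following Rim \cite{Rim}; the group in Proposition \ref{normalizer} is a variant of their extension, whereas our torsor is a different one. The step involving the stabilizer is the Frattini argument.

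In \cite{B} the theorem is offered as evidence that $D_G$ is smooth over a suitable fibered product of $D_N^{G/N}$ and $D_{G/N}$. We do not address that question.

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W(k)$. Our base rings are the artinian local $W(k)$-algebras with residue field $k$; they form a category $\cC$. Unadorned tensor products are over $k$. Throughout,
\[
e\colon 0\to I\to A'\to A\to 0
\]
denotes a \emph{small extension}, that is, a surjection in $\cC$ whose kernel satisfies $\m_{A'}I=0$.

By a \emph{disc} over $A$ we mean an $A$-algebra isomorphic to $A\ps{t}$. Maps of discs are algebra homomorphisms over the base ring. Every morphism $A\to B$ in $\cC$ is finite, so $A\ps{t}\otimes_AB=B\ps{t}$. The group $\Gamma_A=\Aut_AA\ps{t}$ consists of the substitutions
\begin{equation}\label{substitution}
t\mapsto a_0+a_1t+a_2t^2+\cdots,\qquad a_0\in\m_A,\quad a_1\in A^\times.
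\end{equation}
By lifting coefficients we see that, along any surjection in $\cC$, an isomorphism between the reductions of two discs lifts to an isomorphism of the discs.

\begin{dfn}
A \emph{local action} of a finite group $H$ is a faithful action of $H$ on a disc $R_0$ over $k$. An \emph{$H$-lift} to $A$ is a disc $R$ over $A$ with an action of $H$ and an equivariant identification $R\otimes_Ak=R_0$. An \emph{isomorphism of $H$-lifts} is an equivariant isomorphism of discs inducing the identity on $R_0$. The isomorphism classes of $H$-lifts to $A$ form a set $D_H(A)$, and base change makes $D_H$ a functor on $\cC$.
\end{dfn}

After lifting a fixed coordinate of $R_0$, an $H$-lift becomes a homomorphism $H\to\Gamma_A$, and isomorphism becomes conjugacy under $\Gamma_{A,k}=\ker(\Gamma_A\to\Gamma_k)$. Thus $D_H$ is the functor of \cite{BM1,B}. As the action is faithful, we regard $H$ as a subgroup of $\Aut_AR$.

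\begin{lemma}\label{infinitesimal}
Let $R'$ be a disc over $A'$ with $R'\otimes_{A'}k=R_0$. The automorphisms of $R'$ that are trivial modulo $I$ form the group $(\Der_kR_0)\otimes I$, where $d\otimes\varepsilon$ acts by
\[
x\mapsto x+\varepsilon\, d(\bar x)
\]
and $\bar x$ is the image of $x$ in $R_0$. If an isomorphism $r$ between two such discs induces $g$ on $R_0$, then conjugation by $r$ sends $d\otimes\varepsilon$ to $gdg^{-1}\otimes\varepsilon$.
\end{lemma}

\begin{proof}
The ideal $IR'=R_0\otimes I$ has square zero. So for $\delta\colon R'\to IR'$, the map $\id+\delta$ is an $A'$-algebra homomorphism exactly when $\delta$ is an $A'$-derivation. Such derivations kill $\m_{A'}R'$. Hence they are the elements of $(\Der_kR_0)\otimes I$, and $(\id+\delta_1)(\id+\delta_2)=\id+\delta_1+\delta_2$. Finally, $r(\id+\delta)r^{-1}=\id+r\delta r^{-1}$.
\end{proof}

The functor $D_H$ is \emph{pro-representable} if it is isomorphic to $\Hom(\Lambda,-)$ for a complete noetherian local $W(k)$-algebra $\Lambda$ with residue field $k$. For examples and counterexamples, see \cite{BC}. We use this property only through the next lemma.

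\begin{lemma}\label{lifting}
Suppose that $D_H$ is pro-representable, and let $R_1'$ and $R_2'$ be isomorphic $H$-lifts to $A'$. Then every isomorphism of $H$-lifts $\varphi\colon R_1'/IR_1'\to R_2'/IR_2'$ is the reduction of an isomorphism of $H$-lifts $R_1'\to R_2'$.
\end{lemma}

\begin{proof}
We may assume that both lifts are given by the same $\rho\colon H\to\Gamma_{A'}$. Then $\varphi\in\Gamma_{A,k}$ commutes with the reduction of $\rho$. Choose $\psi\in\Gamma_{A',k}$ above $\varphi$, and put $B=A'\times_AA'$. By \eqref{substitution} we have $\Gamma_B=\Gamma_{A'}\times_{\Gamma_A}\Gamma_{A'}$, so $(\rho,\rho)$ and $(\rho,\psi\rho\psi^{-1})$ are $H$-lifts to $B$. They have the same image under
\[
D_H(B)\to D_H(A')\times D_H(A').
\]
This map is injective, because a homomorphism $\Lambda\to B$ is determined by its two components. Hence some $(\chi_1,\chi_2)\in\Gamma_{B,k}$ conjugates the first lift into the second. Both $\chi_1$ and $\chi_2^{-1}\psi$ then commute with $\rho$. Their product reduces to $\varphi$, since $\chi_1$ and $\chi_2$ agree modulo $I$.
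\end{proof}

From now on we fix a local action of $G$ on $R_0=k\ps{t}$ and a normal subgroup $N$ of $G$. We put $Q=G/N$ and $\Theta=\Der_kR_0$. Groups act on derivations by $d\mapsto gdg^{-1}$, and trivially on $I$.

\section{Restriction}

An element $g\in G$ acts on $D_N(A)$ by sending the class of $\rho\colon N\to\Gamma_A$ to the class of $n\mapsto r\rho(g^{-1}ng)r^{-1}$, where $r\in\Gamma_A$ is any element inducing $g$ on $R_0$. This action factors through $Q$. As $r$ varies, the formula runs through the whole of the new class.

Since $N$ acts faithfully on $R_0$, an automorphism $r$ that induces $g$ on $R_0$ normalizes $N$ if and only if it conjugates each $n\in N$ into $gng^{-1}$. Therefore the class of an $N$-lift lies in the subfunctor $D_N^Q$ of invariants precisely when
\begin{equation}\label{invariance}
\text{each $g\in G$ is induced by an automorphism of the disc normalizing $N$.}
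\end{equation}
This holds for every $G$-lift, so we have a morphism $\res\colon D_G\to D_N^Q$.

\begin{prop}\label{normalizer}
Let $R$ be a $G$-lift to $A$ and $R'$ an $N$-lift to $A'$, with an identification $R'/IR'=R$ of $N$-lifts. Put
\[
E=\{r\in\Aut_{A'}R' \mid r \text{ normalizes $N$ and its reduction to $R$ lies in } G\}.
\]
\begin{enumerate}
\item[\textup{(i)}] The reduction map $E\to G$ has kernel $U=\Theta^N\otimes I$.
\item[\textup{(ii)}] It is surjective if $D_N$ is pro-representable and $[R']\in D_N^Q(A')$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) An automorphism trivial on $R_0$ normalizes $N$ if and only if it centralizes $N$. By Lemma \ref{infinitesimal}, the kernel is thus $(\Theta\otimes I)^N=\Theta^N\otimes I$.

(ii) Given $g\in G$, choose an automorphism $r$ of $R'$ as in \eqref{invariance}, and let $r_A$ be its reduction to $R$. Then $r_A^{-1}g$ normalizes $N$ and is trivial on $R_0$, so it is an automorphism of the $N$-lift $R$. By Lemma \ref{lifting} it lifts to an automorphism $c$ of the $N$-lift $R'$. The product $rc$ lies in $E$ and maps to $g$.
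\end{proof}

\section{Induction}

\begin{lemma}\label{invariants}
Let $R=A\ps{t}$ be an $N$-lift. Then $R^N$ is a disc over $A$ with coordinate $y=\prod_{n\in N}n(t)$. In particular, the formation of $R^N$ commutes with base change in $\cC$.
\end{lemma}

\begin{proof}
The image of $y$ in $k\ps{t}$ has order $m=\#N$. Hence the map
\[
A\ps{Y}^{\oplus m}\to R,\qquad (a_i)\mapsto\sum_{i=0}^{m-1}a_i(y)t^i,
\]
is bijective modulo $\m_A$. Both sides are flat over $A$ and $\m_A$ is nilpotent, so the map is bijective. Clearly $A\ps{y}\subseteq R^N$. Conversely, if $f=\sum a_i(y)t^i$ is invariant, the polynomial $\sum a_i(y)Z^i-f\in R[Z]$ has degree less than $m$ and vanishes at the $m$ elements $n(t)$. Their Vandermonde determinant is nonzero modulo $\m_A$, by faithfulness, and is therefore a unit of $R[1/t]\supseteq R$. So the polynomial is zero and $f=a_0(y)$.
\end{proof}

Thus $S_0=R_0^N$ is a disc over $k$, and by Galois theory $Q$ acts faithfully on it. Let $D_Q$ be the deformation functor of this action. By the lemma, $R\mapsto R^N$ takes $G$-lifts to $Q$-lifts and defines a morphism $\ind\colon D_G\to D_Q$.

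Put $\Theta^\sharp=\Der_kS_0$. A derivation commuting with $N$ preserves $S_0$, which gives a map of $Q$-modules $\Theta^N\to\Theta^\sharp$. It is injective, since the fraction field of $R_0$ is finite and separable over that of $S_0$. We treat it as an inclusion and write
\[
M=\Theta^\sharp/\Theta^N.
\]
For an $N$-lift $R'$ to $A'$, the formula in Lemma \ref{infinitesimal} shows that the inclusion
\begin{equation}\label{inclusion}
U=\Theta^N\otimes I\subseteq\Theta^\sharp\otimes I
\end{equation}
is the restriction of automorphisms from $R'$ to $(R')^N$.

\section{D\'evissage}

\subsection{The torsor}

Let $V$ be a $Q$-module. An \emph{equivariant torsor} under $V$ is a nonempty $Q$-set $X$ with a simply transitive action $(v,x)\mapsto v+x$ of $V$ such that $q(v+x)=qv+qx$ (cf.\ \cite[I.5.2]{Serre}). A point $x\in X$ gives the cocycle $q\mapsto qx-x$, and replacing $x$ by $v+x$ adds the coboundary of $v$. We obtain a class $[X]\in\HO^1(Q,V)$, which is zero if and only if $Q$ fixes a point of $X$.

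\begin{dfn}
A \emph{triple} $T=(R,R',S')$ over $e$ consists of a $G$-lift $R$ to $A$, an $N$-lift $R'$ to $A'$ and a $Q$-lift $S'$ to $A'$, together with identifications $R'/IR'=R$ of $N$-lifts and $S'/IS'=R^N$ of $Q$-lifts. We attach to it the set
\[
P=\{\text{isomorphisms of discs } j\colon S'\to(R')^N \text{ inducing the identity on } R^N\}.
\]
The triple \emph{splits} if the action of $N$ on $R'$ extends to an action of $G$ which lifts the action on $R$ and makes some $j\in P$ equivariant under $Q$.
\end{dfn}

By Lemma \ref{invariants}, $(R')^N$ is a disc with reduction $R^N$, so $P$ is nonempty. By Lemma \ref{infinitesimal}, the group $\Theta^\sharp\otimes I$ acts simply transitively on $P$ by $v+j=v\circ j$.

The group $E$ of Proposition \ref{normalizer} contains $N$ and preserves $(R')^N$. If $r\in E$ has image $q$ in $Q$, then $r$ induces $q$ on $R^N$. Hence $E$ acts on $P$ by
\[
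r\cdot j=r\circ j\circ q^{-1}.
\]
This action has three properties:
\begin{enumerate}
\item[(a)] $N$ acts trivially, since it fixes $(R')^N$ pointwise;
\item[(b)] $u\cdot j=u+j$ for $u\in U$, by \eqref{inclusion}, and so $U$ acts freely;
\item[(c)] $r\cdot(v+j)=qv+r\cdot j$ for $v\in\Theta^\sharp\otimes I$, by Lemma \ref{infinitesimal}.
\end{enumerate}
Suppose that $E\to G$ is surjective. Then $E/UN=Q$, and (a)--(c) make the set $X=P/U$ of $U$-orbits an equivariant torsor under $M\otimes I$. We define
\[
o(T)=[X]\in\HO^1(Q,M\otimes I)=\HO^1(Q,M)\otimes I.
\]

\begin{prop}\label{splitting}
A triple $T$ for which $E\to G$ is surjective splits if and only if $o(T)=0$.
\end{prop}

\begin{proof}
A splitting gives a section $G\to E$ whose image fixes some $j\in P$. The image of $j$ in $X$ is then fixed by $Q$, so $o(T)=0$.

Conversely, if $o(T)=0$, some orbit $U\cdot j$ is stable under $E$. The stabilizer $E_j$ of $j$ then satisfies $UE_j=E$, while $U\cap E_j=1$ by (b). Thus $E_j\to G$ is an isomorphism. Its inverse is an action of $G$ on $R'$ lifting the action on $R$. This action extends that of $N$, because $N\subseteq E_j$ by (a), and $j$ is $Q$-equivariant by the definition of $E_j$.
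\end{proof}

\subsection{Main result}

We use the following notion (cf.\ \cite{FM} and \cite[Definitions 4.6 and 4.7]{B}).

\begin{dfn}
A \emph{complete obstruction space} for a morphism $D\to F$ of set-valued functors on $\cC$ is a $k$-vector space $V$ equipped with maps
\[
\nu_e\colon D(A)\times_{F(A)}F(A')\to V\otimes I,
\]
natural in the small extension $e$, such that $\nu_e(\xi)=0$ if and only if $\xi$ is the image of an element of $D(A')$.
\end{dfn}

\begin{thm}[Byszewski]\label{main}
If $D_N$ and $D_{G/N}$ are pro-representable, the morphism
\[
\Phi=(\res,\ind)\colon D_G\to D_N^{G/N}\times D_{G/N}
\]
has the complete obstruction space $\HO^1(G/N,\Theta^\sharp/\Theta^N)$.
\end{thm}

\begin{proof}
Put $F=D_N^Q\times D_Q$ and let $\xi\in D_G(A)\times_{F(A)}F(A')$. By the definition of the fibered product, $\xi=([R],[R'],[S'])$ for some triple $T=(R,R',S')$. The map $E\to G$ is surjective by Proposition \ref{normalizer}, and we set $\nu_e(\xi)=o(T)$.

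\emph{Independence of the triple.} Let $T_1$ and $T_2$ represent $\xi$, and choose an isomorphism of $G$-lifts $f\colon R_1\to R_2$. By Lemma \ref{lifting} for $N$, it lifts to an isomorphism of $N$-lifts $f'\colon R_1'\to R_2'$. By the same lemma for $Q$, its restriction $R_1^N\to R_2^N$ lifts to an isomorphism of $Q$-lifts $h\colon S_1'\to S_2'$. Now $r\mapsto f'r(f')^{-1}$ is an isomorphism $E_1\to E_2$ over $G$, and $j\mapsto f'jh^{-1}$ is a bijection $P_1\to P_2$ compatible with it. This bijection commutes with $\Theta^\sharp\otimes I$ by Lemma \ref{infinitesimal}, as $f'$ induces the identity on $S_0$. So the equivariant torsors $X_1$ and $X_2$ are isomorphic, and $o(T_1)=o(T_2)$.

\emph{Naturality.} Consider a morphism from $e$ to a small extension $0\to J\to B'\to B\to0$. By Lemma \ref{invariants},
\[
T_B=(R\otimes_AB,\ R'\otimes_{A'}B',\ S'\otimes_{A'}B')
\]
is a triple, and it represents the image of $\xi$. Base change of the maps $r$ and $j$ respects composition, so it gives a $Q$-equivariant map from the torsor of $T$ to that of $T_B$. By the formula in Lemma \ref{infinitesimal}, this map is compatible with $M\otimes I\to M\otimes J$. The cocycle of a point therefore goes to the cocycle of its image, and $o(T)$ goes to $o(T_B)$.

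\emph{Completeness.} If $\nu_e(\xi)=0$, then $T$ splits by Proposition \ref{splitting}. This turns $R'$ into a $G$-lift whose class in $D_G(A')$ maps to $\xi$. Conversely, if $\xi$ comes from a $G$-lift $R'$, it is represented by the split triple $(R'/IR',R',(R')^N)$, and $\nu_e(\xi)=0$.
\end{proof}

\begin{remark}\label{comparison}
The maps $\nu_e$ agree with those of \cite{B}. To see this, fix $j\in P$ and choose $r_g\in E$ above each $g\in G$, with $r_1=\id$ and $r_{gn}=r_gn$ for $n\in N$. By (a) we can write $r_g\cdot j=v_{\bar g}+j$, where $\bar g$ is the image of $g$ in $Q$. The cochain $v$, taken modulo $U$, represents $\nu_e(\xi)$. By (b) and (c),
\[
r_gr_hr_{gh}^{-1}=\bar g\,v_{\bar h}-v_{\bar g\bar h}+v_{\bar g}.
\]
Hence the connecting homomorphism, followed by inflation, takes $\nu_e(\xi)$ to the usual obstruction to lifting $R$, which lies in $\HO^2(G,\Theta)\otimes I$.

In the notation of \cite[proof of Theorem 4.9]{B}, we may therefore make the auxiliary choices $\rho^*_{A'}(g)=r_g$ and $u=v$. The class defined there is $\lambda+\gamma(\alpha)-\sigma(\beta)$. With these choices $\lambda=\nu_e(\xi)$. Moreover $\alpha=0$ because $r_n=n$, and $\beta=0$ because $v_{\bar g}^{-1}\circ r_g=j\circ\bar g\circ j^{-1}$ on $(R')^N$.
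\end{remark}

\end{document}
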